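\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Hess}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\sX}{\mathsf X}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sE}{\mathsf E}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DR}{\operatorname{DR}}

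\begin{document}

\title{A character formula for the dot action in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weyl group acts on the cohomology of a regular semisimple Hessenberg variety by the dot action. Outside type $A$, this graded representation has been computed for special families and, by machine, in bounded rank.

We attach to every Hessenberg space, in every type, a rational function written directly in terms of its roots. We prove that this function and the dot action determine each other. We give a closed formula for the graded character at every element of the Weyl group, in terms of values of this function and Green polynomials. For a regular element a single value suffices. The same function yields the Betti numbers of all nilpotent Hessenberg varieties, together with the action of the component group.

As an application, we extend a product formula of Shareshian and Wachs to all root systems.
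\end{abstract}

\maketitle

\section{Introduction: Background, notation, and statement of results}

This paper computes the graded character of Tymoczko's dot action for every regular semisimple Hessenberg variety, by one formula valid in all types. In type $A$ the character is given by a chromatic quasisymmetric function. Liao, Precup, and Shareshian \cite{LPS} used this to find the restriction of the dot action of any Weyl group to a parabolic subgroup of type $A$. They named two obstacles to going further. The other types lack a chromatic quasisymmetric function, and their characters cannot be recovered from the invariants of parabolic subgroups. We get around both obstacles with one explicit rational function.

\subsection{A result for regular elements}
We begin with the statement that needs the least notation; the geometric terms are recalled in Section~\ref{sec.history}. Let $\Phi$ be an irreducible root system with Weyl group $W$, and let $T$ be a maximal torus of the corresponding adjoint group. We write $z^\gamma$ for the value of a root $\gamma$ at $z\in T$. For a lower order ideal $I\subseteq\Phi^+$ with Hessenberg space $H=H(I)$, the graded character of the dot action is
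\[
\sD_H(w;q):=\sum_{j\ge0}\tr\bigl(w\mid H^{2j}(\Hess(s,H))\bigr)\,q^j .
\]
The rational function mentioned above is
\begin{equation}\label{eq.X}
\sX_H(z;q,t):=\sum_{w\in W}\ \prod_{\alpha\in\Phi^+}\frac{1-qz^{w\alpha}}{1-z^{w\alpha}}\ \prod_{\beta\in\Phi^+\setminus I}\frac{1-tz^{w\beta}}{1-qtz^{w\beta}} .
\end{equation}
The poles along $z^\gamma=1$ cancel in the sum. Thus $\sX_H$ has a well-defined value in $\C(q)$ at every point $(z,t)\in T\times\C^*$; see Lemma~\ref{lem.weyl}.

Following Springer \cite{Springer}, call $w\in W$ \emph{$\zeta$-regular} if it has a $\zeta$-eigenvector in the Lie algebra of $T$ on which no root vanishes. The longest element and the powers of a Coxeter element are examples. Define $\rho^\vee(t)\in T$ by $\rho^\vee(t)^\gamma=t^{\hgt\gamma}$, where $\hgt\gamma$ is the height of $\gamma$.

\begin{thm}\label{thm.regular}
If $w\in W$ is $\zeta$-regular, then for every Hessenberg space $H$,
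\[
\sD_H(w;q)=\sX_H(\rho^\vee(\zeta);q,\zeta).
\]
\end{thm}

\subsection{History, definitions and notation}\label{sec.history}
Let $G$ be a simple complex group of adjoint type, with Borel subgroup $B\supseteq T$ and flag variety $\Hess=G/B$. Everything we study is multiplicative over simple factors and insensitive to the center, so no generality is lost. The Lie algebras of $G,B,T$ are $\fg,\fb,\ft$, and $\Delta\subseteq\Phi^+$ is the set of simple roots. The degrees of $W$ are $d_1,\dots,d_r$, and determinants of elements of $W$ are taken on $\ft$. We put $[k]=1+q+\dots+q^{k-1}$.

For $J\subseteq\Delta$, let $L_J$ be the standard Levi subgroup, with roots $\Phi_J$ and Weyl group $W_J$. Let ${}^JW$ be the set of $v\in W$ that have minimal length in $W_Jv$.

Given a $B$-stable subspace $M\subseteq\fg$ and $x\in\fg$, the \emph{Hessenberg variety} is
\[
\Hess(x,M):=\{gB\in\Hess:\Ad(g^{-1})x\in M\}.
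\]
The $B$-stable subspaces that contain $\fb$ are the \emph{Hessenberg spaces}
\[
H(I)=\fb\oplus\bigoplus_{\alpha\in I}\fg_{-\alpha},\qquad I\subseteq\Phi^+\text{ a lower order ideal},
\]
and we write $\Phi_H=\Phi^+\cup(-I)$ for $H=H(I)$.

Fix a regular element $s\in\ft$. By \cite{DPS}, $\Hess(s,H)$ is smooth of dimension $|I|$, is paved by affine spaces, and has $T$-fixed points indexed by $W$. Its $T$-equivariant cohomology embeds in the ring of functions $f\colon W\to\C[\ft]$. This subring is stable under
\begin{equation}\label{eq.dot}
(w\cdot f)(v)=w\bigl(f(w^{-1}v)\bigr),
\end{equation}
and the induced action on $H^*(\Hess(s,H))$ is the \emph{dot action} \cite{Tymoczko}.

In type $A$, Shareshian and Wachs \cite{SW} conjectured that the Frobenius characteristic of the dot action is a chromatic quasisymmetric function, up to a sign twist. Brosnan and Chow \cite{BC} and Guay-Paquet \cite{GP} proved this. The character values are then given by a theorem of Athanasiadis \cite{Ath}. Positivity in the elementary basis was proved at $q=1$ by Hikita \cite{Hikita}, and in each degree in \cite{OpenAI}.

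In the other types, the basic structural results are those of Precup and Sommers \cite{PS}. They showed that the dot action is equivalent to the cohomology of the nilpotent Hessenberg varieties $\Hess(e,H)$, with the action of the component groups of centralizers. They also cut $\Hess(e,H)$ into vector bundles over certain smooth varieties $X_U$ of De~Concini, Lusztig, and Procesi \cite{DLP}. What was missing was the cohomology of the $X_U$. This was available in type $A$, in small rank, and for special orbits \cite[Remark 3.9]{PS}. Complete tables of the dot action were found for $G_2$ in \cite{Xue} and for $B_3$ in \cite{PS}.

Recently Brosnan, Hong, and Lee \cite{BHL} expressed $\sD_H$ through Hecke algebra characters and Lusztig's Fourier pairing, in the case that $H$ comes from a smooth Schubert variety; see also Trinh \cite{Trinh}. They checked by computer that this formula, combined with the relations of \cite{PS}, determines every $\sD_H$ in rank at most ten. They expect the same in every rank. The formula below applies to all $H$ in all ranks and requires no linear system to be solved.

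\subsection{More definitions and the main general result}\label{sec.main}
Let $e\in\fg$ be nilpotent and complete it to an $\mathfrak{sl}_2$-triple $(e,h,f)$. The centralizer $R$ of the triple is reductive, with Lie algebra $\mathfrak r$, and $A(e):=R/R^\circ$ is the component group of $Z_G(e)$. Each conjugacy class of $A(e)$ contains the image of a semisimple element $a\in R$. This element lies in the connected group $Z_G(h)$, so after conjugation we may assume that $h\in\ft$ is dominant and $a\in T$.

Let $\mathcal P$ be a finite set consisting of one such pair $(e,a)$ for each nilpotent orbit and each conjugacy class of its component group. To $(e,a)\in\mathcal P$ we attach three standard objects.
\begin{itemize}
\item The cocharacter $\lambda_e\colon\C^*\to T$ is given by $\lambda_e(u)^\gamma=u^{\gamma(h)}$.
\item The \emph{Green polynomial} of $w\in W$ is
\[
Q_w(e,a):=\sum_j\tr\bigl((w,a)\mid H^{2j}(\Hess(e,\fb))\bigr)\,q^j .
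\]
Here $W$ acts by the Springer action, normalized so that $H^0$ is trivial.
\item The \emph{centralizer order} $c_{e,a}(q)$ is the polynomial defined by
\[
\frac1{c_{e,a}(q)}=\frac{q^{-\dim Z_G(e)}}{|Z_{A(e)}(a)|}\sum_{k\ge0}\tr\bigl(a\mid\C[\mathfrak r]_k^{R^\circ}\bigr)\,q^{-k}.
\]
\end{itemize}
None of these involves a Hessenberg space, and all are known in every type; see \cite{Shoji}. Our main result is the following.

\begin{thm}\label{thm.main}
For every Hessenberg space $H$ and every $w\in W$,
\[
\sD_H(w;q)=\det(q-w)\sum_{(e,a)\in\mathcal P}\frac{Q_w(e,a)}{c_{e,a}(q)}\ \lim_{u\to0}\sX_H\bigl(a\lambda_e(u);q,u^2\bigr).
\]
\end{thm}

The limits are written out as finite sums in \eqref{eq.finite}, and they have a geometric meaning. For any $B$-stable subspace $M$, define $\sX_M$ by \eqref{eq.X}, with $\beta$ now running over the multiset $\Psi_M$ of weights of $(\fg/M)^*$. For $M=H(I)$ this multiset is $\Phi^+\setminus I$.

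\begin{thm}\label{thm.nilpotent}
For every $B$-stable subspace $M\subseteq\fg$ and every $(e,a)\in\mathcal P$,
\[
\sP_M(e,a):=\sum_j\tr\bigl(a\mid H^{2j}(\Hess(e,M))\bigr)\,q^j=\lim_{u\to0}\sX_M\bigl(a\lambda_e(u);q,u^2\bigr).
\]
\end{thm}

Thus $\sX_H$ determines the dot action. The converse also holds, in a strong form, and this is the sense in which $\sX_H$ replaces the chromatic quasisymmetric function. For $\psi\in\Irr(W)$, let $\langle\sD_H,\psi\rangle$ be the graded multiplicity of $\psi$.

\begin{thm}\label{thm.relations}
There are rational functions $F_\psi(z;q,t)$, independent of $H$, such that
\[
\sX_H=\sum_{\psi\in\Irr(W)}\langle\sD_H,\psi\rangle\,F_\psi .
\]
The characters $\sD_H$ and the functions $\sX_H$ satisfy exactly the same linear relations over $\Q(q)$. In particular, $H$ and $H'$ have isomorphic graded dot actions if and only if $\sX_H=\sX_{H'}$.
\end{thm}

The proof also evaluates $\sX_H$ along the curve $z=\rho^\vee(t)$, which leads to a product formula.

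\begin{thm}\label{thm.product}
For $H=H(I)$ we have
\begin{equation}\label{eq.slice}
\frac1{|W|}\sum_{w\in W}\sD_H(w;q)\,\frac{\det(1-qtw)}{\det(1-tw)}=\sX_H(\rho^\vee(t);q,t)\prod_{i=1}^r\frac{1-qt^{d_i}}{1-t^{d_i}} .
\end{equation}
If $\Delta\subseteq I$, then
\begin{equation}\label{eq.product}
\frac1{|W|}\sum_{w\in W}\sD_H(w;q)\,\frac{\det(1-w)}{\det(q-w)}=\prod_{\beta\in I\setminus\Delta}\frac{[\hgt\beta]}{[\hgt\beta-1]},
\end{equation}
and otherwise the left side of \eqref{eq.product} is zero.
\end{thm}

Several ingredients are borrowed. The passage from the dot action to nilpotent Hessenberg varieties is due to \cite{PS}, and inverting it with Green polynomials is classical. For a type $A$ version of that passage, see \cite{ANR}. The function $\sX_H$ is a localized equivariant motivic Chern class in the sense of \cite{BSY}. In type $A$, functions of this shape represent LLT polynomials in a shuffle algebra \cite{BHMPS}. Oblomkov and Yun \cite{OY} used Chern classes to find Euler characteristics of similar zero loci. Our contribution is to use this one function to obtain the full graded characters, including the previously missing cohomology of the $X_U$.

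We also state the limits of these results. The formulas are not cancellation-free, and for elements that are not regular they use Green polynomials. They do not settle the positivity and unimodality conjectures of \cite{BHL}, nor Haiman's conjecture \cite{Haiman} on singular Schubert varieties.

\subsection{Structure of the paper}
Section~\ref{sec.proof} proves a trace formula for zero loci in flag varieties and deduces Theorems~\ref{thm.nilpotent} and~\ref{thm.main}. Section~\ref{sec.regular} proves Theorem~\ref{thm.regular} and works out the case of a Coxeter element. Section~\ref{sec.relations} uses Hodge modules to prove Theorems~\ref{thm.relations} and~\ref{thm.product}.

\section{The proof of Theorem \ref{thm.main}}\label{sec.proof}

We let $W$ act on functions by $w(z^\gamma)=z^{w\gamma}$. For $J\subseteq\Delta$ and a rational function $\varphi$ on $T$, set
\[
\Sigma_J(\varphi):=\sum_{y\in W_J}y\left(\frac{\varphi}{\prod_{\alpha\in\Phi_J^+}(1-z^\alpha)}\right).
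\]
We use the Weyl character formula in the following form. Suppose a $(B\cap L_J)$-module has $T$-character $\varphi$. Then the Euler characteristic of the associated bundle on $L_J/(B\cap L_J)$ has character $\Sigma_J(\varphi)$. In particular, $\Sigma_J$ preserves Laurent polynomials.

\begin{lemma}\label{lem.weyl}
Let $u_0\in\C$. Let $\varphi=\varphi_1/\varphi_2$, where $\varphi_1,\varphi_2$ are Laurent polynomials in $z$ with coefficients in $\C(q)[u]$, and $\varphi_2(z_0,u_0)\neq0$ for all $z_0\in T$. Then $\Sigma_J(\varphi)$ is regular at every point $(z_0,u_0)$, and its restriction to $u=u_0$ is $\Sigma_J(\varphi|_{u=u_0})$.
\end{lemma}

\begin{proof}
Multiply $\varphi_1$ and $\varphi_2$ by the remaining $W_J$-translates of $\varphi_2$, so that $\varphi_2$ becomes $W_J$-invariant. Then $\Sigma_J(\varphi)=\Sigma_J(\varphi_1)/\varphi_2$. The numerator is a Laurent polynomial, and $\Sigma_J$ is $\C(q)[u]$-linear.
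\end{proof}

Since $q$ is an indeterminate, $1-qtz^\beta$ vanishes at no complex point $(z,t)$. So the lemma, with $J=\Delta$ and $u=t$, shows that $\sX_M$ is defined everywhere on $T\times\C^*$.

The next result is the source of all our formulas. An automorphism $g$ of a variety acts on cohomology by $(g^{-1})^*$.

\begin{prop}\label{prop.trace}
Let $N$ be a finite-dimensional $L_J$-module and $U\subseteq N$ a $(B\cap L_J)$-stable subspace. Let $\Psi$ be the multiset of weights of $(N/U)^*$. For $x\in N$, put
\[
Z=\{g(B\cap L_J):g^{-1}x\in U\}\subseteq L_J/(B\cap L_J).
\]
Assume that
\begin{enumerate}
\item $U+\operatorname{Lie}(L_J)\cdot y=N$ for all $y\in U\cap L_J\cdot x$, and
\item the cohomology of $Z$ is spanned by classes of algebraic cycles.
\end{enumerate}
If $z_0\in T$ and $t\in\C^*$ satisfy $z_0\cdot x=tx$, then $z_0$ preserves $Z$, and $\sum_j\tr(z_0\mid H^{2j}(Z))\,q^j$ is the value at $z=z_0$ of
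\[
\Sigma_J\left(\prod_{\alpha\in\Phi_J^+}(1-qz^\alpha)\prod_{\beta\in\Psi}\frac{1-tz^\beta}{1-qtz^\beta}\right).
\]
\end{prop}

\begin{proof}
Write $Y=L_J/(B\cap L_J)$, and let $\mathcal E$ be the bundle on $Y$ with fiber $N/U$. Then $Z$ is the zero locus of the section $g\mapsto[g,g^{-1}x]$. Assumption (1) says that this section is transverse to the zero section. Hence $Z$ is smooth, possibly empty, with conormal bundle $\mathcal E^*|_Z$.

Let $T\times\C^*$ act on $\mathcal E$, with $\C^*$ acting on the fibers by the inverse of scalar multiplication. The section is invariant under the closed subgroup $\Gamma$ generated by $(z_0,t)$. For a vector bundle $\mathcal V$ put $\Lambda_{-q}\mathcal V=\sum_p(-q)^p[\Lambda^p\mathcal V]$. The Koszul resolution and the conormal sequence give
\[
[\mathcal O_Z]=\Lambda_{-1}\mathcal E^*,\qquad \Lambda_{-q}\Omega_Z=\frac{\Lambda_{-q}\Omega_Y}{\Lambda_{-q}\mathcal E^*}\bigg|_Z
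\]
in $\Gamma$-equivariant $K$-theory, as power series in $q$. By the projection formula,
\begin{equation}\label{eq.koszul}
\chi(Z,\Lambda_{-q}\Omega_Z)=\chi\left(Y,\ \Lambda_{-q}\Omega_Y\cdot\frac{\Lambda_{-1}\mathcal E^*}{\Lambda_{-q}\mathcal E^*}\right)
\end{equation}
as virtual representations of $\Gamma$.

The right side is the restriction of a virtual representation of $T\times\C^*$. At the base point of $Y$, the weights of $\Omega_Y$ are $z^\alpha$ for $\alpha\in\Phi_J^+$, and those of $\mathcal E^*$ are $tz^\beta$ for $\beta\in\Psi$. By the Weyl character formula, the trace of $(z_0,t)$ on the right side is the value in the statement.

By (2), $H^k(Z,\Omega_Z^p)=0$ for $k\ne p$, and $H^p(Z,\Omega_Z^p)=H^{2p}(Z)$. So the trace on the left side of \eqref{eq.koszul} is $\sum_p\tr(z_0\mid H^{2p}(Z))\,q^p$.
\end{proof}

A nilpotent Hessenberg variety is usually not a transverse zero locus, so we apply Proposition~\ref{prop.trace} to its pieces. Fix $(e,a)\in\mathcal P$ and a $B$-stable subspace $M$. Let $\fg_i$ be the $i$-eigenspace of $\operatorname{ad}h$, and put $J=\{\alpha\in\Delta:\alpha(h)=0\}$, so that $L_J=Z_G(h)$. For $v\in{}^JW$ define
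\begin{align*}
U(v)&=\Ad(\dot v)M\cap\fg_2,\\
d(v)&=\ell(v)-\bigl|\{\gamma\in\Phi:\gamma(h)\ge3,\ \fg_{v^{-1}\gamma}\not\subseteq M\}\bigr|,
\end{align*}
where $\dot v\in N_G(T)$ represents $v$. For a $(B\cap L_J)$-stable subspace $U\subseteq\fg_2$, let
\[
X_U=\{g(B\cap L_J)\in L_J/(B\cap L_J):\Ad(g^{-1})e\in U\}.
\]
We need the following results of \cite[Theorem 3.9]{DLP} and \cite[Section 3]{PS}.

\begin{prop}\label{prop.pieces}
The cohomology of each $X_U$ is spanned by classes of algebraic cycles. Each $U(v)$ is $(B\cap L_J)$-stable, and there is an isomorphism of $A(e)$-modules
\[
H^k(\Hess(e,M))\cong\bigoplus_{v\in{}^JW}H^{k-2d(v)}(X_{U(v)}).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm.nilpotent}]
By the representation theory of $\mathfrak{sl}_2$, we have $[\fg_0,e]=\fg_2$. The same holds for every $L_J$-conjugate of $e$. So Proposition~\ref{prop.trace} applies to $X_{U(v)}$, with $N=\fg_2$, $x=e$, $z_0=a$, and $t=1$. It shows that the graded trace of $a$ on $H^*(X_{U(v)})$ is $\sY_v(a)$, where
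\[
\sY_v(z):=\Sigma_J\Biggl(\prod_{\alpha\in\Phi_J^+}(1-qz^\alpha)\prod_{\substack{\gamma\in\Phi,\ \gamma(h)=2\\ \fg_{v^{-1}\gamma}\not\subseteq M}}\frac{1-z^{-\gamma}}{1-qz^{-\gamma}}\Biggr).
\]
Proposition~\ref{prop.pieces} now gives
\begin{equation}\label{eq.finite}
\sP_M(e,a)=\sum_{v\in{}^JW}q^{d(v)}\,\sY_v(a).
\end{equation}

It remains to identify \eqref{eq.finite} with the limit. In the definition of $\sX_M$, write $w=yv$ with $y\in W_J$ and $v\in{}^JW$. We have $v(\Phi^+)\cap\Phi_J=\Phi_J^+$, and $W_J$ fixes $\lambda_e(u)$. Therefore
\[
\sX_M(z\lambda_e(u);q,u^2)=\sum_{v\in{}^JW}\Sigma_J\Bigl(\varphi_v\prod_{\alpha\in\Phi_J^+}(1-qz^\alpha)\Bigr),
\]
where
\[
\varphi_v=\prod_{\delta\in v(\Phi^+)\setminus\Phi_J}\frac{1-qu^{\delta(h)}z^\delta}{1-u^{\delta(h)}z^\delta}\ \prod_{\gamma\in-v(\Psi_M)}\frac{1-u^{2-\gamma(h)}z^{-\gamma}}{1-qu^{2-\gamma(h)}z^{-\gamma}} .
\]
After negative powers of $u$ are cleared from each factor, $\varphi_v$ satisfies the hypothesis of Lemma~\ref{lem.weyl} at $u_0=0$. We may therefore set $u=0$ inside $\Sigma_J$ first, and set $z=a$ afterwards.

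In the first product $\delta(h)\neq0$, and $\delta(h)$ has the sign of $\delta$ because $h$ is dominant. At $u=0$ a factor becomes $1$ if $\delta$ is positive and $q$ if $\delta$ is negative. So this product becomes $q^{\ell(v)}$.

In the second product, $\gamma$ runs over the weights of $\fg/\Ad(\dot v)M$. At $u=0$ a factor becomes $1$ if $\gamma(h)\le1$ and $q^{-1}$ if $\gamma(h)\ge3$. It is independent of $u$ if $\gamma(h)=2$. Thus the term indexed by $v$ becomes $q^{d(v)}\sY_v(z)$, and the theorem follows from \eqref{eq.finite}.
\end{proof}

Two more known results connect Theorem~\ref{thm.nilpotent} with the dot action. Let $\mu^H\colon G\times^BH\to\fg$ be the projective map whose fibers are the varieties $\Hess(x,H)$. Over the regular semisimple locus, $\mu^{\fb}$ is a covering with group $W$. In the next statement, the first part is from \cite{BC,BalC} and the second is from \cite[Section 5]{PS}.

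\begin{prop}\label{prop.support}
Over the regular semisimple locus, $R^{2j}\mu^H_*\C$ is the local system associated with this covering and the dot action on $H^{2j}(\Hess(s,H))$. Every simple summand of $R\mu^H_*\C$ has support $\fg$.
\end{prop}

The second result is the orthogonality of Green functions \cite[Theorem 6.9]{DL}, in the form given by Springer theory; see \cite{Shoji}. For infinitely many prime powers $q$, the pairs $(e,a)$ index the unipotent classes of the split group $G(\mathbb F_q)$. For these $q$, the number $c_{e,a}(q)$ is the order of a centralizer, and $Q_w(e,a)$ is a value of a Green function.

\begin{prop}\label{prop.orth}
For $w,w'\in W$,
\[
\sum_{(e,a)\in\mathcal P}\frac{Q_w(e,a)\,Q_{w'}(e,a)}{c_{e,a}(q)}=
\begin{cases}\dfrac{|Z_W(w)|}{\det(q-w)}&\text{if $w'$ is conjugate to $w$,}\\[2mm] 0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm.main}]
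The complex $R\mu^\fb_*\C$ is the intersection complex of the local system defined by the covering, and its $W$-action induces the Springer action on stalks. So Proposition~\ref{prop.support} and the decomposition theorem give
\[
R\mu^H_*\C\cong\bigoplus_j\bigl(R\mu^\fb_*\C\otimes H^{2j}(\Hess(s,H))\bigr)^W[-2j].
\]
Restrict this to the orbit of $e$, whose monodromy gives the action of $A(e)$ on the stalk at $e$. Taking the trace of $a$, we obtain the formula of Precup and Sommers,
\[
\sP_H(e,a)=\frac1{|W|}\sum_{w'\in W}\sD_H(w';q)\,Q_{w'}(e,a).
\]
Multiply by $Q_w(e,a)/c_{e,a}(q)$ and sum over $\mathcal P$. The class of $w$ has $|W|/|Z_W(w)|$ elements, so Proposition~\ref{prop.orth} yields
\[
\sum_{(e,a)\in\mathcal P}\frac{Q_w(e,a)}{c_{e,a}(q)}\,\sP_H(e,a)=\frac{\sD_H(w;q)}{\det(q-w)} .
\]
Now apply Theorem~\ref{thm.nilpotent}.
\end{proof}

\begin{example}\label{ex.C2}
Let $\Phi=C_2$ and $I=\Delta=\{\varepsilon_1-\varepsilon_2,\,2\varepsilon_2\}$. Only the orbit of Jordan type $(2,2)$ has a nontrivial component group, which has order two. For this orbit $h=(1,1)$ and $J=\{\varepsilon_1-\varepsilon_2\}$. The four elements of ${}^JW$ have $d(v)=0,1,2,3$, and $U(v)$ has codimension $0,0,1,2$ in $\fg_2$. The corresponding values of $\sY_v$ are $1+q,\ 1+q,\ 2,\ 0$ at $a=1$, and $1+q,\ 1+q,\ 0,\ 0$ at $a\ne1$.

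The table lists all five terms of Theorem~\ref{thm.main} for a Coxeter element $w$.
\[
\begin{array}{llll}
\toprule
(e,a)&\sP_H(e,a)&c_{e,a}(q)&Q_w(e,a)\\
\midrule
(4)&(1+q)^2&q^2&1\\
(2,2),\ a=1&1+2q+3q^2&2q^3(q-1)&1-q\\
(2,2),\ a\neq1&(1+q)^2&2q^3(q+1)&1+q\\
(2,1,1)&[2][3]&q^4(q^2-1)&1-q^2\\
(1^4)&[2][4]&q^4(q^2-1)(q^4-1)&(1-q^2)^2\\
\bottomrule
\end{array}
\]
The terms $\sP_HQ_w/c_{e,a}$ add up to $1$, so $\sD_H(w;q)=1+q^2$. Here $\Hess(s,H)$ is the toric surface of the Weyl chambers, and the answer can be checked from the action of $w$ on its eight rays.
\end{example}

\section{Proof and discussion of Theorem \ref{thm.regular}}\label{sec.regular}

Let $e_0$ be a sum of nonzero root vectors, one for each simple root. Complete it to an $\mathfrak{sl}_2$-triple $(e_0,h_0,f_0)$ with $h_0\in\ft$. The \emph{Kostant slice} is the affine space $\cK=e_0+\mathfrak z_\fg(f_0)$. We use the following facts from \cite{Kostant}.
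\begin{itemize}
\item The slice $\cK$ is transverse to the adjoint orbits, and it meets each regular orbit exactly once.
\item The restriction of the adjoint quotient identifies $\cK$ with $\ft/W$.
\item The action $x\mapsto t^{-1}\Ad(\rho^\vee(t))x$ of $\C^*$ preserves $\cK$ and fixes $e_0$. Its weights on the linear coordinates are $t^{d_1},\dots,t^{d_r}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm.regular}]
The dot action does not depend on the choice of $s$, so we may choose $s$ with $ws=\zeta s$. Let $x=\Ad(g)s$ be the conjugate of $s$ that lies in $\cK$. The element $\zeta^{-1}\Ad(\rho^\vee(\zeta))x$ also lies in $\cK$, and it is conjugate to $\zeta^{-1}s=w^{-1}s$. It therefore equals $x$, that is,
\[
\Ad(\rho^\vee(\zeta))x=\zeta x.
\]

Put $n=g^{-1}\rho^\vee(\zeta)g$. Then $\Ad(n)s=\zeta s$, so $n$ normalizes $Z_G(s)=T$. The image of $n$ in $W$ agrees with $w$ on the regular vector $s$, and hence is $w$.

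Since $H$ is a linear subspace, left translation by $n$ preserves $\Hess(s,H)$. It normalizes the action of $T$ and sends the fixed point $\dot vB$ to $\dot w\dot vB$. So it acts on equivariant cohomology by \eqref{eq.dot}, and on ordinary cohomology by the dot action of $w$. Translating by $g$, we see that $\sD_H(w;q)$ is the graded trace of $\rho^\vee(\zeta)$ on $H^*(\Hess(x,H))$.

We now apply Proposition~\ref{prop.trace} with $J=\Delta$, $N=\fg$, $U=H$, $z_0=\rho^\vee(\zeta)$, and $t=\zeta$. To check (1), let $y$ be a conjugate of $x$. The orthogonal complement of $H+[\fg,y]$ under the Killing form is $H^\perp\cap\mathfrak z_\fg(y)$. This is zero, because $H^\perp$ consists of nilpotent elements and $\mathfrak z_\fg(y)$ of semisimple ones. Assumption (2) holds because of the affine paving. The value given by the proposition is $\sX_H(\rho^\vee(\zeta);q,\zeta)$.
\end{proof}

For a Coxeter element, no individual term of \eqref{eq.X} has a pole at the point in question, and many terms vanish. Let $m$ be the Coxeter number and $\theta$ the highest root, and put
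\[
C_H=\{v\in W:v^{-1}(\Delta\cup\{-\theta\})\subseteq\Phi_H\}.
\]

\begin{cor}\label{cor.cox}
Let $c$ be a Coxeter element and $\zeta=e^{2\pi i/m}$. Then
\[
\sD_H(c;q)=\sum_{v\in C_H}\ \prod_{\alpha\in\Phi^+}\frac{1-q\zeta^{\hgt(v\alpha)}}{1-\zeta^{\hgt(v\alpha)}}\prod_{\beta\in\Phi^+\setminus I}\frac{1-\zeta^{1+\hgt(v\beta)}}{1-q\zeta^{1+\hgt(v\beta)}} .
\]
In particular, the trace of $c$ on $H^*(\Hess(s,H))$ is $|C_H|$.
\end{cor}

\begin{proof}
The element $c$ is $\zeta$-regular \cite{Springer}, and no root has height divisible by $m$. The roots of height congruent to $-1$ modulo $m$ are $\theta$ and the negatives of the simple roots. So the term of \eqref{eq.X} indexed by $v$ vanishes exactly when $v\notin C_H$. Each remaining term equals $1$ at $q=1$.
\end{proof}

\begin{example}
Let $\Phi=A_2$ and $I=\Delta$, so that $\Phi^+\setminus I=\{\theta\}$. The set $C_H$ consists of the three elements $v$ with $\hgt(v\theta)\equiv1\pmod3$. For each of them, both simple roots are sent to roots of height congruent to $2$. Each term is therefore
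\[
\frac{(1-q\zeta)(1-q\zeta^2)}{(1-\zeta)(1-\zeta^2)}=\frac{[3]}{3},
\]
and $\sD_H(c;q)=[3]$. This is the coefficient of $e_3$ in the chromatic quasisymmetric function of a path on three vertices, as it must be.
\end{example}

\section{Linear relations and a formula of Shareshian and Wachs}\label{sec.relations}

We now apply the Koszul computation to a whole family of Hessenberg varieties. Let $T\times\C^*$ act on $\fg$ by $(z,t)\cdot x=t^{-1}\Ad(z)x$. We treat two affine spaces $S\subseteq\fg$ at once, each with a connected group $\Gamma$ that preserves it:
\[
S=\fg,\quad\Gamma=T\times\C^*;\qquad\text{or}\qquad S=\cK,\quad\Gamma=\{(\rho^\vee(t),t):t\in\C^*\}.
\]
In both cases the action map $G\times S\to\fg$ is smooth, and the linear coordinates on $S$ have positive degree in $t$. Hence a finitely generated $\Gamma$-equivariant $\C[S]$-module has a character $\ch$. This character is a Laurent series in $t$ that represents a rational function.

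For a smooth $\Gamma$-variety $Y$ that is projective over $S$, put
\[
\sE(Y)=\sum_{p,k}(-1)^k(-q)^p\ch H^k(Y,\Omega_Y^p).
\]
Let $Y_H=\{(x,gB)\in S\times\Hess:\Ad(g^{-1})x\in H\}$, with projection $\mu\colon Y_H\to S$.

\begin{lemma}\label{lem.family}
The variety $Y_H$ is smooth, and $\sE(Y_H)=\sE(S)\cdot\sX_H|_\Gamma$.
\end{lemma}

\begin{proof}
The variety $Y_H$ is the zero locus of an invariant section of the pullback of $G\times^B(\fg/H)$ to $S\times\Hess$, where $t$ acts on the fibers by $t^{-1}$. The section is transverse because $T_xS+[\fg,x]=\fg$ for all $x\in S$. So \eqref{eq.koszul} holds with $Z=Y_H$ and $Y=S\times\Hess$. By the K\"unneth formula, its right side is $\sE(S)$ times an Euler characteristic on $\Hess$. As in the proof of Proposition~\ref{prop.trace}, the latter has character $\sX_H$.
\end{proof}

\begin{prop}\label{prop.hodge}
There are rational functions $\kappa_\psi$ for $\psi\in\Irr(W)$, depending on $S$ but not on $H$, such that
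\[
\sE(Y_H)=\sum_\psi\langle\sD_H,\psi\rangle\,\kappa_\psi .
\]
For $S=\cK$ we have
\begin{equation}\label{eq.kappa}
\kappa_\psi=\frac1{|W|}\sum_{w\in W}\psi(w)\,\frac{\det(1-qtw)}{\det(1-tw)} .
\end{equation}
\end{prop}

\begin{proof}
We use Saito's theory of polarizable Hodge modules \cite{Saito}. The constant Hodge module $\cM_Y$ on a smooth variety $Y$ satisfies
\[
\gr^F_{-p}\DR\cM_Y=\Omega_Y^p[\dim Y-p].
\]
For a projective map, the filtered direct image is strict and its cohomology modules are pure Hodge modules \cite[Th\'eor\`eme 5.3.1]{Saito}. Moreover, $\gr^F\DR$ commutes with the direct image \cite[2.3.7]{Saito}.

Suppose $\cM$ is a Hodge module on $S$ whose $D$-module is $\Gamma$-equivariant, with $\Gamma$-stable Hodge filtration. Define
\[
\kappa(\cM)=(-1)^{\dim S}\sum_{p,k}(-1)^kq^p\ch H^k\bigl(S,\gr^F_{-p}\DR\cM\bigr).
\]
This is a finite sum, and a Tate twist gives $\kappa(\cM(-1))=q\,\kappa(\cM)$.

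The filtered direct image under $\mu$ is functorial, and therefore $\Gamma$-equivariant. Since $\dim Y_H=\dim S+|I|$, strictness gives
\begin{equation}\label{eq.strict}
\sE(Y_H)=(-1)^{|I|}\sum_i(-1)^i\kappa\bigl(\mathcal H^i\mu_*\cM_{Y_H}\bigr).
\end{equation}

We next identify the modules on the right. By Proposition~\ref{prop.support} and the smoothness of $G\times S\to\fg$, every simple summand of $\mathcal H^i\mu_*\cM_{Y_H}$ has support $S$. So this module is determined by its restriction to the regular semisimple locus, which is the variation of Hodge structure $R^{i+|I|}\mu_*\Q$. That variation is zero unless $i+|I|=2j$ is even. In the even case it has pure type $(j,j)$, by the affine paving, and so it is determined by its local system.

Each $\psi\in\Irr(W)$ is defined over $\Q$. Let $\cM_\psi$ be the Hodge module with strict support $S$ that extends the corresponding variation of type $(0,0)$. It is a summand of $\mu_*\cM_{Y_\fb}$, so it is equivariant. Writing $\langle\sD_H,\psi\rangle=\sum_jm_{\psi,j}q^j$, we conclude that
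\[
\mathcal H^{2j-|I|}\mu_*\cM_{Y_H}\cong\bigoplus_\psi\cM_\psi(-j)^{\oplus m_{\psi,j}} .
\]
This isomorphism is $\Gamma$-equivariant, because every morphism between equivariant $D$-modules for a connected group is equivariant. Substituting in \eqref{eq.strict} proves the first claim, with $\kappa_\psi=\kappa(\cM_\psi)$.

Finally let $S=\cK$. The map $Y_\fb\to\cK$ is the quotient map $\ft\to\ft/W$, and $t$ acts on $\ft$ by $t^{-1}$. The group $W$ acts on $\mu_*\cM_{Y_\fb}$, and $\cM_\psi$ is the multiplicity space of $\psi$. So $\kappa_\psi$ is the graded multiplicity of $\psi$ in $\sum_p(-q)^p\,\C[\ft]\otimes\Lambda^p\ft^*$, where $\ft^*$ has degree one in $t$. Molien's formula gives \eqref{eq.kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.relations}]
Take $S=\fg$ and put $F_\psi=\kappa_\psi/\sE(\fg)$. Lemma~\ref{lem.family} and Proposition~\ref{prop.hodge} give the stated expansion. So every $\Q(q)$-linear relation among the $\sD_H$ holds among the $\sX_H$. The converse follows from Theorem~\ref{thm.main}, whose right side is $\Q(q)$-linear in $\sX_H$.
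\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.product}]
Take $S=\cK$. Then $\sE(\cK)=\prod_i(1-qt^{d_i})/(1-t^{d_i})$, so \eqref{eq.slice} follows from Lemma~\ref{lem.family} and Proposition~\ref{prop.hodge}.

Now set $t=q^{-1}$ in \eqref{eq.slice}. The left side becomes $q^r$ times the left side of \eqref{eq.product}. The product over $i$ on the right becomes $q^r\prod_i[d_i-1]/[d_i]$.

In \eqref{eq.X} we now have $z^\gamma=q^{-\hgt\gamma}$, and no denominator vanishes. The factor $1-qz^{w\alpha}$ vanishes whenever $w\alpha$ is simple. Thus only the longest element of $W$ contributes, and its term is
\[
\prod_{\alpha\in\Phi^+}\frac{[\hgt\alpha+1]}{[\hgt\alpha]}\prod_{\beta\in\Phi^+\setminus I}\frac{[\hgt\beta-1]}{[\hgt\beta]} .
\]
This is zero unless $\Delta\subseteq I$.

The number of roots of height $k\geq 1$ equals the number of $i$ with $d_i>k$ \cite{Kostant59}. Hence
\[
\prod_{\alpha\in\Phi^+}\frac{[\hgt\alpha+1]}{[\hgt\alpha]}=\prod_i[d_i],\qquad
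\prod_{\alpha\in\Phi^+\setminus\Delta}\frac{[\hgt\alpha]}{[\hgt\alpha-1]}=\prod_i[d_i-1].
\]
Combining these identities proves \eqref{eq.product}.
\end{proof}

The right side of \eqref{eq.product} is $\prod_i[m_i]$, where $m_1,\dots,m_r$ are the exponents of the ideal $I$ in the sense of Sommers and Tymoczko \cite{ST}. On the left side, only elements with no nonzero fixed vector in $\ft$ contribute. These are exactly the elements lying in no proper parabolic subgroup, so the formula concerns the values that parabolic restriction cannot see.

In type $A_{n-1}$ these elements are the $n$-cycles. If $c$ is one of them, \eqref{eq.product} reads
\[
\sD_H(c;q)=[n]\prod_{i=1}^{n-1}\bigl[\,|\{j>i:\varepsilon_i-\varepsilon_j\in I\}|\,\bigr].
\]
This is the formula of Shareshian and Wachs \cite[Section 7]{SW} for the coefficient of $e_n$ in the chromatic quasisymmetric function of a natural unit interval graph.

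\end{document}
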